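\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\bA}{\mathbf A}
\newcommand{\tA}{\tilde{\mathbf A}}
\newcommand{\tD}{\tilde{\mathbf D}}
\newcommand{\I}{\mathrm I}
\newcommand{\adj}{\mathsf A}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\rank}{rank}

\title{Counting lines on octic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

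\begin{abstract}
We bound the number of lines on a surface of degree $8$ in $\PP^5$ that is not ruled by lines, in any characteristic and with no restriction on the singularities. The sharp bound is $42$. It is attained by a unique surface, a supersingular $K3$-surface in characteristic~$5$, and all other octics have at most $40$ lines. For octics that are not $K3$-surfaces, the sharp bound is $28$ in every characteristic. In particular, the Degtyarev--Rams classification of complex $K3$-octics with at least $32$ lines holds for all complex octics.
\end{abstract}

\maketitle

\section{Introduction}\label{S.intro}

Large configurations of lines on complex $K3$-surfaces of small degree are by now well understood (see \S\ref{s.history}). In degree~$8$, Degtyarev and Rams \cite[Theorem~1.1]{DR} proved that a complex $K3$-surface $X_8\subset\PP^5$ with at worst Du Val singularities has at most $36$ lines, and at most $32$ if it is not smooth. They also listed all such surfaces with at least $32$ lines. Their proof uses the period map, so it depends both on the ground field and on the assumption about the singularities. In this paper we remove both hypotheses.

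Fix an algebraically closed field $\Bbbk$ of characteristic $p\ge0$. By an \emph{octic} we mean an integral surface $X_8\subset\PP^5$ of degree~$8$ that is not contained in a hyperplane and has finitely many lines, i.e., is not ruled by lines. It need not be normal. Let $X$ be the minimal resolution of the normalization of~$X_8$. We speak of a \emph{$K3$-octic} if $X$ is a $K3$-surface.

Denote by $\Phi_{42}$ the graph obtained from the Hoffman--Singleton graph by deleting a vertex and its seven neighbors.

\begin{theorem}[see \S\ref{proof.main}]\label{th.main}
An octic contains either $42$ or at most $40$ lines. An octic with $42$ lines exists if and only if $p=5$, and it is unique up to projective equivalence. It is a smooth intersection of three quadrics, supersingular of Artin invariant~$1$, and its graph of lines is $\Phi_{42}$.
\end{theorem}

For the surfaces that are not $K3$, the answer does not depend on~$p$.

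\begin{theorem}[see \S\ref{S.nonK3}]\label{th.nonK3}
An octic that is not a $K3$-octic contains at most $28$ lines. In every characteristic, the bound is attained precisely by the smooth conic bundles
\begin{equation}\label{eq.28}
u_0(t)\,x_1x_2+u_1(t)\,x_0x_2+u_2(t)\,x_0x_1=0
\end{equation}
in a Segre threefold $\PP^1_t\times\PP^2_x\subset\PP^5$, where $u_i$ are binary quartics such that $u_0+u_1+u_2=0$ and $u_0u_1u_2$ has twelve distinct zeros.
\end{theorem}

\begin{corollary}[see \S\ref{proof.36}]\label{cor.C}
Any complex octic contains at most $36$ lines, and at most $32$ if it is not smooth. If it has at least $32$ lines, it is one of the surfaces in \cite[Table~1]{DR}.
\end{corollary}

The complex bound can fail only for supersingular surfaces, and only in finitely many characteristics.

\begin{theorem}[see \S\ref{proof.36}]\label{th.36}
If an octic has more than $36$ lines, then $X$ is a supersingular $K3$-surface and $0<p<3\cdot10^7$.
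\end{theorem}

By \cite{DR.ci}, octics with $36$ lines exist in every odd characteristic. Thus, the maximal number of lines is $42$ for $p=5$, and it is $36$ for $p=0$ or $p>3\cdot10^7$. For the other primes we do not determine the maximum: we prove only that it is at most~$40$, and we know no example with more than $36$ lines.

\subsection{Contents of the paper}
In \S\ref{S.Fano} we collect the basic tools and dispose of special $K3$-octics. The remaining $K3$-octics are sorted, as in \cite{Deg,DR}, by the girth of the graph of lines. Girth~$4$ is treated in \S\ref{S.quad}, and girth at least~$5$ in \S\ref{S.other}. The extremal surface is constructed in \S\ref{S.42}. In \S\ref{S.nonK3} we prove Theorem~\ref{th.nonK3} by adjunction, and the other proofs are completed in \S\ref{S.proof}.

The proofs of Theorems~\ref{th.main} and~\ref{th.nonK3} involve no machine computation and do not use the classification in~\cite{DR}. That classification is needed for Corollary~\ref{cor.C} and Theorem~\ref{th.36}.

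\subsection{History of the problem}\label{s.history}
The bound $36$ for smooth complex $K3$-octics is due to Degtyarev~\cite{Deg}. Du Val singularities were allowed in~\cite{DR}, where birationally ruled octics were explicitly left aside. Recently, Degtyarev and Rams~\cite{DR.ci} found equations of the two complex octics with $36$ lines and observed that one of them has $38$ lines modulo~$5$. To our knowledge, this was the largest known number of lines on an octic, and no sharp bound covering supersingular octics was available.

More is known about quartics: see \cite{RS,Deg.ss} for small characteristics and \cite{DR.quartics} for complex non-$K3$ quartics. The supersingular surface in Theorem~\ref{th.main} has other remarkable projective models, see~\cite{KKS}. One of them is the double plane ramified over the Hermitian sextic, and Shimada~\cite{Shimada} related this sextic to the Hoffman--Singleton graph.

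Several of our tools are borrowed. Counting lines as fiber components and sections of a pencil is the approach of \cite{Deg,DR}. Pairs of complementary pencils appear in \cite[\S2.5]{DR} and~\cite{DR.ci}, and the vector $Y_c$ of \S\ref{s.star} is used in \cite[\S5.1]{DR} to bound valencies. Lemma~\ref{lem.Elkies} is a weighted form of an argument of Elkies~\cite{Elkies}, which was applied to non-$K3$ quartics in~\cite{DR.quartics}. The reduction to characteristic zero in \S\ref{proof.36} is standard in the case of finite height, cf.~\cite{Deg.ss}.

\subsection{Common notation and conventions}
We denote by $h$ the pull-back to~$X$ of the hyperplane class, by $K$ the canonical class, and by $\rho$ the Picard number of~$X$. The \emph{degree} of a class~$x$ is $x\cdot h$. Irreducible curves of degree~$0$ are called \emph{exceptional}. A \emph{root} is a class of square~$-2$, and an \emph{isotropic} class is a nonzero class of square~$0$.

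On a negative definite subspace of $\NS(X)\otimes\R$ we use the Euclidean product $\langle u,v\rangle:=-u\cdot v$, and we call $\langle u,u\rangle$ the \emph{norm} of~$u$. \emph{Bessel's inequality} says that the norms of the projections of~$u$ to pairwise orthogonal subspaces add up to at most the norm of~$u$.

\section{Lattices and Fano graphs}\label{S.Fano}

\subsection{Lines on an octic}\label{s.lines}
Let $C_8\subset\PP^4$ be a general hyperplane section of an octic, and let $\tilde C_8\subset X$ be its pull-back. Both curves are integral. Put $k:=5-p_a(\tilde C_8)$, so that $K\cdot h=-2k$.

\begin{lemma}\label{lem.k}
One has $k\ge0$, and at most $k$ lines lie in the non-normal locus of~$X_8$. If $k=0$, then $h$ restricts to the dualizing sheaf of $\tilde C_8$ and embeds this curve.
\end{lemma}

\begin{proof}
Castelnuovo's bound, which holds in any characteristic~\cite{Rathmann}, gives $p_a(C_8)\le5$. Each line in the non-normal locus yields a point over which $\tilde C_8\to C_8$ is not an isomorphism, and each such point lowers the arithmetic genus. If $k=0$, then $\tilde C_8\cong C_8$, and a line bundle of degree~$8$ with five independent sections on this curve is the dualizing sheaf by Riemann--Roch.
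\end{proof}

A \emph{line on~$X$} is the strict transform of a line not contained in the non-normal locus. Let $N$ be the number of lines on~$X$, so that $X_8$ has at most $N+k$ lines. A line on~$X$ is mapped isomorphically onto its image, and it does not move. Hence, $l^2<0$ and $l\cdot l'\in\{0,1\}$ for $l\ne l'$. The \emph{Fano graph} $\Gamma$ is the adjacency graph of the lines on~$X$.

The following lemma is obtained by squaring the sum of the vectors.

\begin{lemma}\label{lem.obtuse}
Let $u_1,\dots,u_n$ be vectors in a negative semidefinite space such that $u_i^2\ge-\alpha$ and $u_i\cdot u_j\ge\beta>0$ for $i\ne j$. Then $n\le1+\alpha/\beta$.\qed
\end{lemma}

\subsection{Pencils on $K3$-octics}\label{s.pencils}
From here to the end of \S\ref{S.42}, $X$ is a $K3$-surface. Then $k=0$, and the lines on $X_8$ correspond bijectively to the $(-2)$-curves of degree~$1$. We recall some standard facts, see \cite{Huybrechts,RSh} and \cite[Chapter~V]{CD}.

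The lattice $\NS(X)$ is even, hyperbolic, and of rank at most~$22$. A root of positive degree is effective. A root of degree~$0$ is, up to sign, a sum of exceptional curves. An isotropic class of positive degree can be made nef by reflections that do not increase the degree. It then becomes a multiple of the fiber class of a genus one pencil, and the fiber class is primitive. A general fiber is mapped birationally, so its degree is at least~$3$. Therefore, there are no isotropic classes of degree $1$ or~$2$.

If the singular fibers of a pencil have $m_v$ components, then
\begin{equation}\label{eq.rank}
\textstyle\sum_v(m_v-1)\le20.
\end{equation}
If the pencil is elliptic, we also have
\begin{equation}\label{eq.Euler}
\textstyle\sum_v e_v=24.
\end{equation}
Here the Euler number $e_v$ includes the wild term: $e_v=m_v$ for a fiber of type $\I_{m_v}$, and $e_v>m_v$ for an additive fiber. Quasi-elliptic pencils exist only if $p=2$, with reducible fibers of types $\mathrm{III}$, $\I_{2m}^*$, $\mathrm{III}^*$, $\mathrm{II}^*$, or if $p=3$, with reducible fibers of types $\mathrm{IV}$, $\mathrm{IV}^*$, $\mathrm{II}^*$.

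If $F$ is primitive and isotropic, the lattice $F^\perp/F$ is negative definite of rank at most~$20$. Besides, an affine Dynkin diagram of $(-2)$-curves supports a fiber. This gives the next lemma.

\begin{lemma}\label{lem.parabolic}
Let $F$ be a primitive isotropic class of positive degree, and let $\Pi\subset\Gamma$ be an induced subgraph orthogonal to~$F$. Then each component of~$\Pi$ is either a Dynkin diagram or an affine Dynkin diagram with fundamental cycle~$F$. If there are $m$ affine components, then $|\Pi|\le20+m$.\qed
\end{lemma}

\subsection{Special octics}
Following~\cite{DR}, we call a $K3$-octic \emph{special} if it has an isotropic class of degree~$3$, and a \emph{triquadric} otherwise.

\begin{proposition}\label{prop.special}
A special octic has at most $39$ lines.
\end{proposition}

\begin{proof}
There is a pencil $|F|$ of degree~$3$. A fiber contains at most three lines, and at most one if it has only two components. By~\eqref{eq.rank}, at most $30$ lines lie in fibers. To a line $l$ with $r:=l\cdot F>0$ we assign the vector $u:=l/r-h/3\in F^\perp\otimes\Q$. These vectors satisfy $u^2\ge-16/9$ and $u\cdot u'\ge2/9$. By Lemma~\ref{lem.obtuse}, there are at most nine of them.
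\end{proof}

\subsection{The star of a line}\label{s.star}
Let $X$ be a triquadric. By the Hodge index theorem,
\begin{equation}\label{eq.adm}
\text{if $x\in\NS(X)$, $x^2\ge0$, and $|x\cdot h|\le3$, then $x=0$.}
\end{equation}
In particular, the product of two roots of degree~$1$ is at most~$1$, and three such roots never form a triangle. For a line $c$ of valency $d=\val c$ with neighbors $n_1,\dots,n_d$, put
\[
Y_c:=3c+n_1+\dots+n_d-h.
\]
Then
\begin{equation}\label{eq.Y}
Y_c^2=2d-16,\qquad Y_c\cdot h=d-5,\qquad Y_c\cdot c=d-7,\qquad Y_c\cdot n_i=0.
\end{equation}
The same computation with any eight neighbors would contradict~\eqref{eq.adm}. Hence, all valencies are at most~$7$.

\section{Quadrangular configurations}\label{S.quad}

\begin{proposition}\label{prop.quad}
If the Fano graph of a triquadric contains a quadrangle, then $N\le40$.
\end{proposition}

The proof occupies this section. We assume that $N\ge41$.

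\subsection{Two pencils}
Let $F$ be the sum of the lines of a quadrangle, and let $F':=h-F$. Both classes are primitive and isotropic of degree~$4$, and $F\cdot F'=4$. If $x$ is a root of degree~$1$, then \eqref{eq.adm} applied to $F-x$ and $F'-x$ shows that $x\cdot F\ge0$ and $x\cdot F'\ge0$. Thus, either $x\cdot F=0$, and we call $x$ \emph{red}, or $x\cdot F'=0$, and we call $x$ \emph{blue}.

Let $n$ and $n'$ be the numbers of red and blue lines. Interchanging $F$ and~$F'$ if necessary, we assume that $n\ge21$. By Lemma~\ref{lem.parabolic}, the red lines contain a quadrangle, so $|F|$ is an elliptic pencil.

Call a fiber of a pencil of degree~$4$ \emph{full} if it contains four lines. A fiber with exactly one, two, or three lines has Euler number at least $2$, $3$, or~$6$, respectively. (In the last case, one of the lines is a multiple component.) By~\eqref{eq.Euler},
\begin{equation}\label{eq.16}
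\text{an elliptic pencil with $a$ full fibers has at most $16+\tfrac43a$ lines in fibers.}
\end{equation}
For $|F|$, this leaves three cases:
\begin{enumerate}
\item[(a)] $a=4$, the singular fibers are $4\I_4+2\I_3+\I_2$, and the red lines form the graph $4\tA_3\oplus2\bA_2\oplus\bA_1$, so that $n=21$;
\item[(b)] $a=5$ and $n\le22$;
\item[(c)] $a=6$, the singular fibers are six quadrangles, and $n=24$.
\end{enumerate}

A \emph{square} is a quadruple $x_1,\dots,x_4$ of roots of degree~$1$ that intersect like the consecutive lines of a quadrangle. Each full fiber is the sum of a square supported on it. Indeed, in a fiber $\I_m$, we add to each line the chain of exceptional curves that follows it. In a fiber $\I_m^*$, written as $l_1+\dots+l_4+2E$, we take $l_1$, $l_2+E$, $l_3$, $l_4+E$. We fix one red square in each full fiber of~$|F|$.

Let $x\mapsto\bar x$ be the projection to the orthogonal complement of $F$ and~$F'$. For roots $x,y$ of degree~$1$, we have
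\[
\langle\bar x,\bar y\rangle=
\begin{cases}
-x\cdot y&\text{if $x$, $y$ have the same color},\\
\frac14-x\cdot y&\text{otherwise}.
\end{cases}
\]
The span of the projection of a red square has the orthogonal basis
\begin{equation}\label{eq.basis}
\bar x_1+\bar x_2,\quad \bar x_1+\bar x_4,\quad \bar x_1+\bar x_3,\qquad\text{with norms }2,\ 2,\ 4.
\end{equation}

\begin{lemma}\label{lem.nef}
The class $F'$ is nef. If $x$ is red and $y$ is blue, then $x\cdot y\in\{0,1\}$.
\end{lemma}

\begin{proof}
First, we show that every root $e$ of degree~$0$ is orthogonal to~$F$. If $e\cdot F\ge2$, then $(F'-e)^2\ge2$, and the Hodge index theorem gives $h=2(F'-e)$. This is impossible in the presence of a line. If $e\cdot F=1$, then $\bar e$ has norm $3/2$ and $\langle\bar e,\bar x\rangle\equiv1/4\bmod\Z$ for all red~$x$. Hence, the projection of $\bar e$ to a red square, a red $\bA_2$, or a red $\bA_1$ has norm at least $5/16$, $1/8$, or $1/32$, respectively. The total is at least $49/32$ in case~(a) and at least $25/16$ in the other cases. This contradicts Bessel's inequality.

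Thus, a $(-2)$-curve negative on~$F'$ would have positive degree, and the reflection of~$F'$ in it would violate~\eqref{eq.adm}. Finally, if $x\cdot y<0$, then $x-y$ is a root of degree~$0$ that is not orthogonal to~$F$.
\end{proof}

It follows that a blue root meets exactly one member of each red square, and vice versa. By~\eqref{eq.basis}, there is a vector of norm~$2$ whose product with $\bar y$ is $\pm1/2$ for each blue line~$y$. Therefore, by Bessel's inequality,
\begin{equation}\label{eq.disjoint}
\text{at most $16$ blue lines can be pairwise disjoint.}
\end{equation}

\subsection{Full fibers of the second pencil}

\begin{lemma}\label{lem.dP}
There are no four pairwise orthogonal roots $q_0,\dots,q_3$ of degree~$2$ such that $q_0\cdot F'=0$ and $q_i\cdot F=0$ for $i=1,2,3$.
\end{lemma}

\begin{proof}
Given such roots, put $L:=F+q_0$ and $q_4:=3L-h-q_0-\dots-q_3$. The classes $L,q_0,\dots,q_4$ are pairwise orthogonal, $L^2=2$, and $q_i^2=-2$. Hence, for a smooth quartic del Pezzo surface~$W$, there is a homomorphism $\varphi\colon\NS(W)\to\NS(X)$ that doubles the intersection form and takes $-K_W$ to~$h$.

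For a line $l$ on~$X$, define $y\in\NS(W)$ by $y\cdot u=l\cdot\varphi(u)$. Since $-K_W\cdot y=1$, the number $y^2$ is odd and at most $1/4$. So $y$ is not nef, and $y\cdot u<0$ for one of the $16$ lines $u\subset W$. The class $\varphi(u)$ is a root of degree~$2$, and $l$ is a component of any effective divisor representing it. It follows that $N\le32$, a contradiction.
\end{proof}

\begin{lemma}\label{lem.nofull}
The pencil $|F'|$ has no full fibers.
\end{lemma}

\begin{proof}
Otherwise, there is a blue square $y_1,\dots,y_4$, and intersection matches its members bijectively with those of each red square. Say that a red square is \emph{tied} to one of the roots $q=y_1+y_2$ or $q=y_1+y_4$ if its two members meeting~$q$ are adjacent. The sum of the other two members is then a root of degree~$2$ orthogonal to~$q$. By Lemma~\ref{lem.dP}, at most two red squares are tied to each~$q$.

On the other hand, each red square is tied to at least one~$q$: if $x_1$ meets~$y_1$, then $x_2$ and $x_4$ cannot both meet~$y_3$. Hence, we are in case~(a), and each red square is tied to exactly one~$q$. This means that $y_1,y_3$ meet adjacent members of each red square, and so do $y_2,y_4$.

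The vectors $\bar y_1-\bar y_3$ and $\bar y_2-\bar y_4$ have norm~$4$. By~\eqref{eq.basis}, their projections to each of the four red squares have norm $3/4$. Each of the five remaining red lines has product $\pm1$ with one of these two vectors, so three of the lines do so with the same vector. The three lines form a graph $3\bA_1$ or $\bA_2\oplus\bA_1$, and the projection to their span has norm at least $2/3+1/2$. The total exceeds~$4$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.quad}}
Consider case~(c) first. A blue line $c$ meets six red ones. If it also meets a blue line, then $\val c=7$, and $Y_c$ is a root of degree~$2$ with $Y_c\cdot F=0$. So $Y_c$ is the sum of two adjacent lines of a red quadrangle, and its product with each line of that quadrangle is $\pm1$. This contradicts~\eqref{eq.Y}, as one of these lines meets~$c$. Hence, the blue lines are pairwise disjoint, and $N\le40$ by~\eqref{eq.disjoint}.

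In the other cases, $n\le22$ and $n'\ge19$. By Lemma~\ref{lem.nofull} and~\eqref{eq.16}, the pencil $|F'|$ is quasi-elliptic.

Let $p=2$. A reducible fiber either has two components and at most one line, or at least five components and at most three lines. By~\eqref{eq.rank}, there is at most one fiber of the second kind. Then at least $17$ fibers contain lines, contrary to~\eqref{eq.disjoint}.

Let $p=3$. A fiber of type $\mathrm{IV}$ contains at most two lines, and any other reducible fiber has at least seven components and at most three lines. By~\eqref{eq.rank}, the blue lines form the graph $10\bA_2$ or $9\bA_2\oplus\bA_1$. For a red root~$x$, let $\nu(x)$ be the number of blue components $\bA_2$ that it meets. The projection of~$\bar x$ to a blue $\bA_2$ has norm $7/24$ if $x$ meets it, and $1/8$ otherwise.

For $10\bA_2$, Bessel's inequality gives $\nu(x)\le4$. This is impossible, since the sum of $\nu$ over a red square is~$20$.

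For $9\bA_2\oplus\bA_1$, we have $n=22$, so there are five red squares. Let $y_0$ be the isolated blue line. Bessel's inequality gives $\nu(x)\le5$ for all red~$x$. If $x\cdot y_0=1$, it gives
\[
\tfrac98+\tfrac16\nu(x)+\tfrac9{32}\le2,\qquad\text{so that}\quad\nu(x)\le3.
\]
The sum of $\nu$ over a red square is~$18$. Hence, in each square, $\nu=3$ for the member meeting~$y_0$ and $\nu=5$ for the others. Let $b$ be the sum of the projections of the other $18$ blue lines. Then $b$ has norm~$18$, and
\[
\langle b,\bar x\rangle=\tfrac92-\nu(x)=-2\langle\bar y_0,\bar x\rangle
\]
for all members $x$ of the red squares. The vector $4\bar y_0-b$ has norm~$50$. Its projection to each red square equals that of $6\bar y_0$, and so has norm $36\cdot5/16=45/4$. Since $5\cdot45/4>50$, this is a contradiction.\qed

\section{Other triquadrics}\label{S.other}

In this section, $X$ is a triquadric, $\Gamma$ has no quadrangles, and $N\ge41$. Our goal is the following statement.

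\begin{proposition}\label{prop.other}
Under these assumptions, $\Gamma\cong\Phi_{42}$.
\end{proposition}

For a line $c$, let $Z(c)$ be the set of lines at distance at least~$3$ from~$c$, including those in other components of~$\Gamma$. Since there are no quadrangles, for a line $l\ne c$ we have
\begin{equation}\label{eq.Yl}
Y_c\cdot l=-1\ \text{ if }l\in Z(c),\qquad Y_c\cdot l=0\ \text{ otherwise}.
\end{equation}
In particular, $Y_c\cdot l\le0$ for all lines~$l$, including~$c$.

\subsection{Graphs without pentagons}

\begin{lemma}\label{lem.girth6}
The graph $\Gamma$ contains a pentagon.
\end{lemma}

\begin{proof}
Assume the contrary, and let $c$ be a line of maximal valency~$d$.

Let $d\le3$, and let $\adj$ be the adjacency matrix. The matrix $2I-\adj$ has at most $21$ positive eigenvalues. Their sum is at least $2N$, and the sum of their squares is at most $7N$. Hence, $4N^2\le21\cdot7N$ and $N\le36$.

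If $d=4$, the star of $c$ is a diagram $\tD_4$. All but at most $12$ lines are orthogonal to its fundamental cycle. Each affine diagram in~$\Gamma$ has at least five vertices, so Lemma~\ref{lem.parabolic} gives $N\le12+25$.

Let $d\ge5$. The star of $c$ spans a hyperbolic lattice of rank $d+1$, and $Z(c)$ lies in its negative definite complement. Hence, the lines of $Z(c)$ are linearly independent and $|Z(c)|\le21-d$. The lines at distance $1$ or~$2$ from~$c$ form a graph~$B$ with $|B|\ge19+d$. It is a disjoint union of $d$ stars centered at the neighbors $n_i$ of~$c$. The Gram matrix of a star other than $\tD_4$ is nondegenerate. Since $|B|>22$, the number $m$ of stars $\tD_4$ in~$B$ is positive. Let $F$ be the fundamental cycle of one of them. By Lemma~\ref{lem.parabolic},
\[
\max(19+d,\ 4m+d)\le|B|\le20+m.
\]
This forces $d=5$ and $|B|=20+m$. So $B$ spans a lattice of rank~$21$, and $B\cup\{c\}$ spans $\NS(X)\otimes\Q$. The class $3c+n_1+\dots+n_5+F$ has product~$1$ with each line of $B\cup\{c\}$, and therefore equals~$h$. But its degree is~$14$.
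\end{proof}

\subsection{Pentagonal pencils}\label{s.pent}
Let $F$ be the sum of the lines of a pentagon. The pencil $|F|$ is elliptic, and each line is either a fiber component or a section. Denote by $n$ and $s$ the numbers of lines of these two kinds, and by $a$ the number of pentagons among the fibers. Then $N=n+s$, and the valencies of the lines of the pentagon add up to $s+10$.

The \emph{defect} of a singular fiber is its Euler number minus the number of lines in it. The defects add up to $24-n$. A fiber has degree~$5$. Hence, defect~$0$ means a pentagon, and defect~$1$ means a fiber $\I_{\lambda+1}$ with $\lambda\in\{0,1,2,3,5\}$ lines.

\begin{lemma}\label{lem.22}
One has $n\le22$, and so $s\ge19$. If $n=22$, then $a=4$. If $n=21$, then $a\ge2$.
\end{lemma}

\begin{proof}
The last assertion holds because at most three fibers have positive defect. If $n\ge23$, or if $n=22$ and $a\le3$, the singular fibers must be $4\I_5+\I_4$ or $3\I_5+\I_6+\I_3$. In both cases the $j$-map is separable, since the orders of its poles have no common factor. Szpiro's inequality (see~\cite{PS}) states that the discriminant of a semistable elliptic surface over $\PP^1$ with nonconstant separable $j$-map and $\nu$ singular fibers has degree at most $6(\nu-2)$. Here it would read $24\le18$.
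\end{proof}

For a pentagon in $|F|$, the vectors $l-F/5$, where $l$ runs over its lines, span a $4$-dimensional subspace of $h^\perp\otimes\R$. Consider two classes, each having product~$1$ with one line of the pentagon and $0$ with the other four. Inverting the Laplacian of the $5$-cycle, we find that their projections to this subspace have Euclidean product
\begin{equation}\label{eq.Green}
\tfrac25,\quad0,\quad\text{or}\quad-\tfrac15,
\end{equation}
according as the two lines are equal, adjacent, or disjoint.

\subsection{Lines of valency seven}\label{s.seven}
Suppose that $\val c_0=7$ for some line~$c_0$. Put $Z:=Z(c_0)$, and represent the root $Y_{c_0}$ of degree~$2$ by an effective divisor~$C$. By~\eqref{eq.Yl}, each line of~$Z$ is a component of~$C$, and a line that is not a component of~$C$ is disjoint from its support. Hence, the lines in~$C$, of which there are at most two, form a union of components of~$\Gamma$. None of them is connected to~$c_0$, so they are precisely the lines of~$Z$.

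The class $D:=h+C$ satisfies
\[
D^2=D\cdot h=10,\qquad D\cdot C=0,\qquad
D\cdot l=\begin{cases}0,&l\in Z,\\1,&l\in\Gamma\smallsetminus Z.\end{cases}
\]
For any pentagon $F$, we have $C\cdot F=0$. Since $C^2=-2$, the divisor $C$ is connected and lies in a single reducible fiber of~$|F|$.

\begin{lemma}\label{lem.20}
For each pentagon, either $n\le20$, or $n=21$ and $|Z|=2$.
\end{lemma}

\begin{proof}
Assume that $n\ge21$.

\emph{The case $a=4$.} As $s\ge19$, the pentagon has a line $c$ of valency at least~$6$. Let $c',c''$ be its neighbors in the pentagon, and let $\sigma_1,\sigma_2,\dots$ be its other neighbors. Note that $C\cdot Y_c=-2$. If $\val c=7$, then $Y_c=C$ by~\eqref{eq.adm}. If $\val c=6$, we define $\sigma_5:=C-Y_c$, which is a root. In both cases,
\begin{equation}\label{eq.D}
D=3c+c'+c''+\sigma_1+\dots+\sigma_5.
\end{equation}
By \eqref{eq.Y} and~\eqref{eq.Yl}, the roots $\sigma_i$ are orthogonal to each other, to~$C$, and to~$Z$. They satisfy $\sigma_i\cdot D=\sigma_i\cdot c=1$, and each meets exactly one line in each of the four pentagons. By~\eqref{eq.D}, they meet five distinct lines in each pentagon not containing~$c$.

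Let $V\subset\NS(X)\otimes\R$ be the orthogonal complement of $D$ and the $20$ lines of the pentagons. It is negative definite, has dimension at most~$4$, and contains $C$ and~$Z$. Let $r_i$ be the projection of $\sqrt5\,\sigma_i$ to~$V$. The projection of $\sigma_i$ to the span of $D$ and~$F$ is the isotropic vector $(D-F)/5$. Thus, \eqref{eq.Green} and~\eqref{eq.D} give
\[
\langle r_i,r_i\rangle=2,\qquad \langle r_i,r_j\rangle\in\{-2,-1,0,1\}\ \text{ for }i\ne j,\qquad r_1+\dots+r_5=0.
\]
So the $r_i$ are five distinct roots of the root lattice $R$ that they generate. This lattice is orthogonal to $C$ and~$Z$.

Since $n\ge21$, some line $l$ in a fiber lies outside the four pentagons. If $l\in Z$, then $l$ and $C$ are independent, and $\rank R\le2$. However, a root system of rank at most~$2$ has no five distinct roots with zero sum.

If $l\notin Z$, then $l-F/5\in V$ and $(l-F/5)\cdot\sigma_i\equiv-1/5\bmod\Z$. Hence, no proper nonempty subset of the $r_i$ has zero sum. But $\rank R\le3$, so $R$ is a sum of lattices $\bA_j$ with $j\le3$. The roots of $\bA_j$ are the oriented edges of the complete graph on $j+1$ vertices. A nonempty set of such roots with zero sum contains an oriented cycle, of length at most~$4$. This is a contradiction.

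\emph{The case $a\le3$.} By Lemma~\ref{lem.22}, $n=21$, and the defects add up to~$3$. At least six lines in fibers lie outside the pentagons, so at least two fibers of positive defect contain lines. Consequently, the fiber containing~$C$ has defect at most~$2$, and at most~$1$ if it has no lines. Being reducible, it must contain a line. It has at most two components that are not lines, and at most one if it is additive.

If $Z=\varnothing$, no line meets the support of~$C$. This requires at least three components other than lines in a fiber $\I_m$, and at least two in an additive fiber. If $Z=\{z\}$, then $C$ is the sum of $2z$ and exceptional curves. Its support would be a diagram of type $\bA_j$, $j\le3$, which has no roots with a multiple component. Therefore, $|Z|=2$.
\end{proof}

\begin{lemma}\label{lem.no7}
All valencies in $\Gamma$ are at most~$6$.
\end{lemma}

\begin{proof}
Otherwise, keep the notation above and fix a pentagon~$F$. The class $F^*:=D-F$ is primitive and isotropic of degree~$5$, and $F^*\cdot C=0$. The lines orthogonal to~$F^*$ are the $s$ sections of $|F|$ and the lines of~$Z$.

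If the sections contain no affine diagram, then, together with~$C$, they are independent in $(F^*)^\perp/F^*$. So $s\le19$, and $N\le40$ by Lemma~\ref{lem.20}. If they contain one, it is a pentagon with sum~$F^*$. Let $n^*=s+|Z|$ be the number of lines in the fibers of $|F^*|$. Applying Lemma~\ref{lem.20} to both pencils, we get $N=n+n^*-|Z|\le40$.
\end{proof}

\subsection{Lines of smaller valency}
Now each pentagon has $s=19$ or $20$. Hence, $N\le42$, and the valencies along a pentagon are $(6,6,6,6,5)$ or $(6,6,6,6,6)$.

\begin{lemma}\label{lem.sing}
A line $c$ of valency $5$ or $6$ meets no exceptional curve.
\end{lemma}

\begin{proof}
Let $e$ be an exceptional curve meeting~$c$. Then $c\cdot e=1$ by~\eqref{eq.adm}, and $Y_c\cdot e\ge3$. If $\val c=6$, the class $Y_c+e$ violates~\eqref{eq.adm}.

If $\val c=5$, the class $e':=-Y_c-e$ has degree~$0$, square at least $-2$, and $e'\cdot c=1$. So it is an effective root. We have $|Z(c)|\ge41-31=10$, and each line of $Z(c)$ meets $e$ or~$e'$ by~\eqref{eq.Yl}. Hence, one of these roots, say $r$, meets six lines $l_1,\dots,l_6$, counting~$c$. The class $3r+l_1+\dots+l_6$ has degree~$6$ and square at least~$6$, contrary to the Hodge index theorem.
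\end{proof}

\begin{lemma}\label{lem.no19}
Each pentagon has $s=20$.
\end{lemma}

\begin{proof}
Let $s=19$. Then $n=22$, and the pencil has four pentagons. Let $c'$ be the line of valency~$5$ in the first one. It meets three sections, so at least two lines of the second pentagon lie in $Z(c')$. Choose one of them, $c$, of valency~$6$. By \eqref{eq.Y} and~\eqref{eq.Yl},
\[
Y_c\cdot Y_{c'}\le3\,Y_c\cdot c'-Y_c\cdot h=-4.
\]
Hence, $x:=Y_c-Y_{c'}$ has degree~$1$ and square at least $-2$. By~\eqref{eq.adm}, it is a root, and so it is the sum of a line and exceptional curves. Since $x\cdot l\ge-1$ for every line~$l$, there is an exceptional curve $e$ with $x\cdot e<0$. As $Y_c\cdot e\ge0$, we get $Y_{c'}\cdot e>0$.

By Lemma~\ref{lem.sing}, $e$ is disjoint from all pentagons. Therefore, it meets a neighbor $\sigma$ of~$c'$ that is a section and lies on no pentagon. Let $\sigma'$ be another section meeting~$c'$. Then $\sigma'\cdot e=0$, since otherwise $e+\sigma+c'+\sigma'$ violates~\eqref{eq.adm}. In each of the other three pentagons, $\sigma$ and $\sigma'$ meet disjoint lines, since $\sigma$ lies on no quadrangle or pentagon.

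The vector $\sigma-\sigma'\in h^\perp$ has norm~$4$. By~\eqref{eq.Green}, its projection to each of these three pentagons has norm $6/5$. Its projection to $e$ has norm $1/2$. As $18/5+1/2>4$, this contradicts Bessel's inequality.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.other}}
Let $\Gamma_0\subset\Gamma$ be the subgraph induced by the lines that lie on pentagons. All these lines have valency~$6$. By Lemma~\ref{lem.22}, the pencil of any pentagon contains a second pentagon. The four sections through a line of the first pentagon meet four distinct lines of the second one, and each of these four lines is adjacent to another. Hence, every section lies on a pentagon. So $\Gamma_0$ is a $6$-regular union of components of~$\Gamma$.

If $c,c'\in\Gamma_0$ and $c'\in Z(c)$, then $Y_c\cdot Y_{c'}\le-4$ as above, and $Y_c=Y_{c'}$ by~\eqref{eq.adm}. In view of \eqref{eq.Y} and~\eqref{eq.Yl}, the relation ``$c'=c$ or $c'\in Z(c)$'' is an equivalence on~$\Gamma_0$. Each class has $r:=|\Gamma_0|-36$ elements. Thus, $r$ divides $36$ and $r\le6$. Let $m=(36+r)/r$ be the number of classes.

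Let $\adj$ be the adjacency matrix of~$\Gamma_0$, let $\mathsf E$ be the matrix of the equivalence relation, and let $J$ be the all-ones matrix. Then
\[
\adj^2+\adj-6I+\mathsf E=J.
\]
It follows that $\adj$ commutes with~$\mathsf E$, that its $2$-eigenspace lies in $\ker\mathsf E$, and that its only eigenvalues on $\ker\mathsf E$ are $2$ and $-3$. This kernel has dimension $m(r-1)$, and the trace of $\adj$ on it is $\operatorname{tr}\adj(I-\mathsf E/r)=0$. So the eigenvalue~$2$ has multiplicity $3m(r-1)/5$, and
\[
\rank(\adj-2I)=\frac{(36+r)(2r+3)}{5r}.
\]
For $r\le4$, this number is at least~$22$. Then $\Gamma_0$ would span $\NS(X)\otimes\Q$, whereas there would be a line outside~$\Gamma_0$, orthogonal to it. Hence, $r=6$ and $\Gamma=\Gamma_0$.

Finally, add to $\Gamma$ one vertex for each of the seven classes, joined to all elements of that class. Add one more vertex joined to these seven. The result is a $7$-regular graph of girth~$5$ with $50$ vertices. By~\cite{HS}, it is the Hoffman--Singleton graph.\qed

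\section{The octic with 42 lines}\label{S.42}

\subsection{The Hoffman--Singleton lattice}
We use Robertson's description of the Hoffman--Singleton graph, see \cite[\S13.1]{BCN}. The vertices are $P_{i,j}$ and $Q_{a,b}$, with all indices in~$\F_5$, and the edges are
\[
P_{i,j}\sim P_{i,j\pm1},\qquad Q_{a,b}\sim Q_{a,b\pm2},\qquad Q_{a,b}\sim P_{i,ai+b}.
\]
The graph is vertex transitive. Its adjacency matrix satisfies $(\adj-2I)(\adj+3I)=J$ and has eigenvalues $7$, $2$, $-3$ with multiplicities $1$, $28$, $21$.

Let $H$ be the lattice generated by the vertices, with the Gram matrix $\adj-2I$, modulo its kernel. It is even and hyperbolic of rank~$22$. For any vertex~$c$, the vector
\begin{equation}\label{eq.DH}
D:=3c+\textstyle\sum_{n\sim c}n
\end{equation}
has product~$1$ with every vertex. So it does not depend on~$c$, and $D^2=10$. The matrix identity gives
\begin{equation}\label{eq.frame}
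\textstyle\sum_l y\cdot l=5\,y\cdot D,\qquad \sum_l(y\cdot l)^2=(y\cdot D)^2-5y^2
\end{equation}
for $y\in H$, where $l$ runs over the vertices. In particular,
\begin{equation}\label{eq.ineq}
(y\cdot D)^2-5y^2\ge5\,|y\cdot D|.
\end{equation}

\begin{lemma}\label{lem.H}
One has $\discr H\cong\Z/5$. The involution $\iota\colon P_{i,j}\mapsto P_{i,-j}$, $Q_{a,b}\mapsto Q_{-a,-b}$ acts on this group by $-1$. No root of $H$ is orthogonal to~$D$.
\end{lemma}

\begin{proof}
The five pentagons $P_{i,*}$ have the same sum in~$H$. Together with $Q_{0,0}$, they generate a sublattice $\mathbf U\oplus5\bA_4$ of finite index. Its discriminant group is $\F_5^5$, and $\iota$ acts on it by $-1$. The extension $H$ corresponds to an isotropic subspace containing the classes $(ai+b)_{i\in\F_5}$ of all $Q_{a,b}$. These classes form a plane, which is a maximal isotropic subspace. This proves the first two assertions.

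Let $y$ be a root orthogonal to~$D$, and put $y_l:=y\cdot l$. By \eqref{eq.DH} and~\eqref{eq.frame},
\[
\textstyle\sum y_l=0,\qquad\sum y_l^2=10,\qquad\sum_{n\sim c}y_n=-3y_c.
\]
If $|y_c|\ge2$ for some $c$, the last two equations show that $y_l=0$ outside the star of~$c$. Then $\sum y_l=-2y_c\ne0$. Otherwise, $y_l=\pm1$ on ten vertices, each with at least three neighbors of the opposite sign. But a bipartite graph with no quadrangles and all valencies at least~$3$ has at least $14$ vertices.
\end{proof}

\subsection{A modification of the form}
Let $o:=P_{0,0}$. Denote by $S$ the group $H$ equipped with the form
\[
x\circ y:=x\cdot y-2(x\cdot o)(y\cdot o),
\]
and put $h:=D\in S$. Then $h\circ h=8$. The $42$ vertices orthogonal to~$o$ are roots of degree~$1$ in~$S$, and they form the graph $\Phi_{42}$.

\begin{lemma}\label{lem.S}
The lattice $S$ is even and hyperbolic of rank~$22$. Furthermore:
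\begin{enumerate}
\item $\discr S\cong(\Z/5)^2$, and $\iota$ is an isometry of $S$ that fixes $h$ and acts on this group as a reflection;
\item $S$ is generated by $h$ and the vertices of $\Phi_{42}$;
\item $S$ has no roots of degree~$0$ and no isotropic vectors of degree $1$, $2$, or~$3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vertex $o$ has the same orthogonal complement in both forms, the forms agree on this complement, and $o\circ o=-10$. So $S$ is hyperbolic and $\det S=5\det H$. Over the $5$-adic integers, $o$ generates an orthogonal summand. As $\iota$ fixes $o$ and~$D$, statement~(1) follows from Lemma~\ref{lem.H}.

Relation~\eqref{eq.DH} with $c\in\Phi_{42}$ expresses each neighbor of~$o$ in terms of $h$ and $\Phi_{42}$. The same relation for a neighbor of $o$ then expresses~$o$. This proves~(2).

For (3), put $t:=y\cdot o$, so that $y\circ y=y^2-2t^2$ and $y\circ h=y\cdot D-2t$. If $y$ is a root of degree~$0$ in~$S$, then \eqref{eq.ineq} reads $10-6t^2\ge10|t|$. So $t=0$, contrary to Lemma~\ref{lem.H}. If $y$ is isotropic of degree $1$, $2$, or~$3$, then $\kappa:=|y\cdot D|\le2|t|+3$, and \eqref{eq.ineq} reads $\kappa(\kappa-5)\ge10t^2$. This fails for $t=0$, where $1\le\kappa\le3$. It also fails for $t\ne0$, since $(2|t|+3)(2|t|-2)<10t^2$.
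\end{proof}

\begin{proposition}\label{prop.42}
A $K3$-octic with $\Gamma\cong\Phi_{42}$ exists if and only if $p=5$. It is unique up to projective equivalence, has Artin invariant~$1$, and is a smooth intersection of three quadrics.
\end{proposition}

\begin{proof}
Let $p=5$. An even hyperbolic lattice of rank~$22$ with discriminant group $(\Z/5)^2$ is unique, and it is the N\'eron--Severi lattice of the supersingular $K3$-surface $X$ of Artin invariant~$1$, see~\cite{RSh}. Identify $\NS(X)$ with $S$ so that $h$ is nef. By Lemma~\ref{lem.S}(3), $h$ is ample and $X$ has no genus one curves of degree at most~$3$. Also, $h$ is not divisible by~$2$. By Saint-Donat's theorems \cite[Theorems~5.2, 6.1, 7.2]{SD}, the system $|h|$ embeds $X$ as an intersection of three quadrics. Every root of degree~$1$ is then a line. So $N\ge42$, and $\Gamma\cong\Phi_{42}$ by Propositions~\ref{prop.quad} and~\ref{prop.other}.

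Conversely, let $\Gamma\cong\Phi_{42}$. By Lemma~\ref{lem.S}(2), the lines and $h$ generate a sublattice of $\NS(X)$ isomorphic to~$S$. Hence, $\rho=22$, and $|\det\NS(X)|=p^{2\sigma}$ with $\sigma\ge1$, see~\cite{Artin}. This number divides $25$, so $p=5$, $\sigma=1$, and $\NS(X)=S$.

For uniqueness, we use Ogus's Torelli theorem~\cite{Ogus}: for $p>3$, an isometry between the N\'eron--Severi lattices of supersingular $K3$-surfaces that preserves the ample cones and the periods is induced by an isomorphism. For $\sigma=1$, the period is one of the two isotropic lines in the plane $(\discr S)\otimes\Bbbk$. By Lemma~\ref{lem.S}(1), these two lines are interchanged by an isometry fixing the ample class~$h$. Hence, the pair $(X,h)$ is unique.
\end{proof}

\section{Non-$K3$ octics}\label{S.nonK3}

In this section we prove Theorem~\ref{th.nonK3}. We return to the notation of \S\ref{s.lines} and assume that $X$ is not a $K3$-surface. Recall that $X_8$ has at most $N+k$ lines. Let $N_1$ be the number of lines on~$X$ with $l^2=-1$, and let $N_2$ be the number of those with $l^2\le-2$.

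\subsection{Preliminary bounds}

\begin{lemma}[cf.~\cite{Elkies}]\label{lem.Elkies}
If $r:=\rho-1\le41$, then $N_2\le384r/(289-7r)$. In particular, $N_2\le13$, $15$, $17$, $22$ if $\rho\le9$, $10$, $11$, $13$, respectively.
\end{lemma}

\begin{proof}
Let $l_i$ be the lines with $\delta_i:=-l_i^2\ge2$. The Euclidean Gram matrix of the vectors $l_i-h/8$ is $g_{ij}=\frac18-l_i\cdot l_j$. It is positive semidefinite of rank at most~$r$. Put $w_i:=17/(8\delta_i+1)\le1$. Then
\[
\sum_{i,j}w_iw_j\bigl(g_{ij}-\tfrac18\bigr)\bigl(g_{ij}+\tfrac78\bigr)=\sum_iw_i^2\delta_i(\delta_i+1)\le6N_2.
\]
We have $\sum w_iw_jg_{ij}\ge0$ and $\sum w_iw_jg_{ij}^2\ge(\sum w_ig_{ii})^2/r=(17N_2/8)^2/r$. So the left-hand side is at least $(289/r-7)N_2^2/64$.
\end{proof}

The \emph{adjoint class} $A:=K+h$ is nef. Indeed, by the cone theorem, it suffices to check the $K$-negative extremal rays. A $(-1)$-curve has positive degree, since the resolution is minimal. A fiber of a ruling has degree at least~$2$, since $X_8$ is not ruled by lines. Finally, $X\ne\PP^2$, since $8$ is not a square. We have
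\begin{equation}\label{eq.A}
b:=A^2=K^2+8-4k\ge0,\qquad A\cdot h=8-2k,\qquad A\cdot l=-1-l^2
\end{equation}
for each line~$l$. In particular, $k\le4$.

\subsection{Irrational surfaces}
Suppose that $X$ is not birationally ruled. Then a positive multiple of $K$ is effective. So $k=0$, and this divisor consists of exceptional curves. As $K$ is non-negative on such curves, $K^2\ge0$, and $K$ is numerically trivial by the Hodge index theorem. Since $X$ is not a $K3$-surface, $\rho\le b_2\le10$, see~\cite{BM}. Hence, $N=N_2\le15$.

Suppose that $X$ is ruled over a curve of positive genus. Then all lines on~$X$ lie in reducible fibers. So $N\le2(\rho-2)\le-2K^2\le16-8k$, and $N+k\le16$.

From now on, $X$ is rational, and therefore
\[
\rho=10-K^2=18-4k-b.
\]

\subsection{Conic bundles}\label{s.conic}
Let $b=0$. If $k=4$, then $\rho=2$ and $N+k\le5$. Otherwise, $h^0(A)\ge5-k\ge2$ by Riemann--Roch. By the Hodge index theorem, the moving part of $|A|$ is proportional to~$A$. Hence, $A=(4-k)f$, where $f$ is the fiber of a genus zero fibration $\pi\colon X\to\PP^1$ and $f\cdot h=2$.

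The case $k=0$ does not occur. Indeed, all five sections of the dualizing sheaf of $\tilde C_8$ would be pulled back under the double covering $\tilde C_8\to\PP^1$, contrary to Lemma~\ref{lem.k}.

Let $k=2$ or $3$. At most $2(\rho-2)=32-8k$ lines on~$X$ lie in fibers. To a line with $r:=l\cdot f>0$ we assign the vector $u:=l/r-h/2\in f^\perp\otimes\Q$. By~\eqref{eq.A}, these vectors satisfy $u^2\ge k-4$ and $u\cdot u'\ge1$. By Lemma~\ref{lem.obtuse}, there are at most $5-k$ of them. Thus, $N+k\le37-8k\le21$.

Let $k=1$. Restricting to $\tilde C_8$, which has genus~$4$, we find that $h^0(X,h)=6$ and $h^1(X,h)=0$. So $\cE:=\pi_*\cO_X(h)$ has rank~$3$ and degree~$3$. A general fiber is mapped onto a conic, so the summands of $\cE$ have non-negative degrees. Hence, $X_8$ lies in the cubic scroll that is the image of $\PP(\cE)$, and every smooth fiber is mapped onto a smooth conic. There are at most $\rho-2=12$ singular fibers, and their images contain at most $24$ lines. Any other line of~$X_8$, including a non-normal one, is the image of a horizontal curve. We count these lines for each splitting type of~$\cE$.
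\begin{itemize}
\item Type $(0,0,3)$. The scroll is a cone over a twisted cubic, and the only possible line is its vertex.
\item Type $(0,1,2)$. The scroll is a cone over a cubic surface scroll. The lines in question lie in the plane spanned by the vertex and the directrix. This plane meets a general conic in at most two points, so there are at most two lines.
\item Type $(1,1,1)$. Here $X_8$ is a divisor of bidegree $(4,2)$ in $\PP^1\times\PP^2$. The lines in question correspond to the common points of the conics, so there are at most four.
\end{itemize}
Therefore, $X_8$ has at most $28$ lines. In the case of equality, the conics have four common points. We may take them to be the three coordinate points and $(1:1:1)$, and then $X_8$ is given by~\eqref{eq.28} with $u_0+u_1+u_2=0$. The singular fibers lie over the zeros of $u_0u_1u_2$, so these zeros must be twelve distinct points. Conversely, in any characteristic, such an equation defines a smooth octic with exactly $24+4$ lines.

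\subsection{Other rational surfaces}
Let $b>0$. We show that $N+k\le27$, which completes the proof of Theorem~\ref{th.nonK3}.

The lines with $l^2=-1$ lie in the negative definite lattice $A^\perp$, so they are pairwise disjoint. The sum of $h$ and these lines has square $8+N_1$. By the Hodge index theorem,
\begin{equation}\label{eq.N1}
b\,(8+N_1)\le(8-2k)^2.
\end{equation}
In particular, $k\le2$.

Successively contract the $(-1)$-curves orthogonal to~$A$. We obtain a surface $X'$, and $A$ is the pull-back of a nef class on~$X'$, still denoted by~$A$. We have
\[
(K_{X'}+A)\cdot A=2(b+k-4).
\]
If $K_{X'}+A$ is nef, then $b+k\ge4$. Otherwise, by the cone theorem, either $X'=\PP^2$ and $b\in\{1,4\}$, or $X'$ is a Hirzebruch surface $\mathbf F_m$ whose fibers have $A$-degree~$1$. In both cases, the product above equals $-2$, i.e., $b+k=3$.

Lemma~\ref{lem.Elkies} and~\eqref{eq.N1} give the following bounds.
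\[
\begin{array}{cc|ccc|c}
k&b&\rho&N_1&N_2&N+k\\\hline
0&\ge5&\le13&\le4&\le22&\le26\\
1&\ge3&\le11&\le4&\le17&\le22\\
2&\ge1&\le9&\le8&\le13&\le23
\end{array}
\]
The remaining pairs are $(k,b)=(0,3)$, $(0,4)$, and $(1,2)$. Note that, by~\eqref{eq.A}, a line with $l^2=-2$ is the strict transform of a curve of $A$-degree~$1$ on~$X'$.

\emph{The pairs $(0,3)$ and $(0,4)$.} If $b=3$, then $X'=\mathbf F_1$ or $\mathbf F_3$. If $b=4$, then $K_{X'}+A$ is nef and orthogonal to~$A$, so $A=-K_{X'}$ and $X'$ is a weak quartic del Pezzo surface. In both cases, $H^1(X,-A)=H^1(X',-A)=0$. By Lemma~\ref{lem.k}, $K$ is trivial on $\tilde C_8$. The exact sequence
\[
0\to\cO_X(-A)\to\cO_X(-K)\to\cO_{\tilde C_8}\to0
\]
shows that $-K$ is effective. It consists of exceptional curves, so $K\cdot l\le0$ and $l^2\ge-2$ for all lines.

If $b=4$, then $N_1\le8$, and $X'$ has at most $16$ curves of $A$-degree~$1$. So $N\le24$.

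If $b=3$, then $N_1\le13$. The curves of $A$-degree~$1$ on $X'$ are the fibers and, on $\mathbf F_1$, the negative section. The map $X\to X'$ consists of $13$ blow-ups, and a fiber needs two of them to become a $(-2)$-curve. So $N\le13+6+1=20$.

\emph{The pair $(1,2)$.} Here $N_1\le10$, the surface $X'$ is $\mathbf F_0$ or $\mathbf F_2$, and $X\to X'$ consists of ten blow-ups. The curves of $A$-degree~$1$ are the fibers of at most two rulings. So there are at most ten lines with $l^2=-2$.

For each remaining line~$l$, put $j:=A\cdot l\ge2$, and let $u$ be the projection of~$l$ to the orthogonal complement of $h$ and~$A$. From $h^2=8$, $h\cdot A=6$, $A^2=2$, we obtain
\[
u^2=\frac{4j^2-16j-9}{10}\ge-\frac52,\qquad
u\cdot u'=l\cdot l'+\frac{4jj'-3j-3j'+1}{10}\ge\frac12.
\]
By Lemma~\ref{lem.obtuse}, there are at most six such lines. Thus, $N+k\le10+10+6+1=27$.\qed

\section{Proofs of the principal results}\label{S.proof}

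\subsection{Proof of Theorem~\ref{th.main}}\label{proof.main}
Let $X_8$ have more than $40$ lines. It is a $K3$-octic by Theorem~\ref{th.nonK3}, and a triquadric by Proposition~\ref{prop.special}. Its Fano graph has no quadrangles by Proposition~\ref{prop.quad}, so it is $\Phi_{42}$ by Proposition~\ref{prop.other}. It remains to apply Proposition~\ref{prop.42}.\qed

\subsection{Proofs of Corollary~\ref{cor.C} and Theorem~\ref{th.36}}\label{proof.36}
By Theorem~\ref{th.nonK3}, an octic with more than $28$ lines is a $K3$-octic. Over~$\C$, such an octic is normal with at worst Du Val singularities \cite[Theorem~6.1]{SD}. So the corollary follows from \cite[Theorem~1.1]{DR}. By the Lefschetz principle, it implies the theorem for $p=0$.

Let $p>0$, and let $X_8$ be a $K3$-octic with $N>36$. Denote by $M\subset\NS(X)$ the primitive hull of the lattice generated by $h$ and the lines. We claim that $M$ has no primitive embedding into the $K3$-lattice $\mathbf L=2\mathbf E_8\oplus3\mathbf U$.

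Indeed, otherwise there is a complex $K3$-surface $X_\C$ with $\NS(X_\C)\cong M$. We can choose the isomorphism so that $h$ is nef and a root of degree~$0$ is effective on $X_\C$ exactly when it is effective on~$X$. The lattice $M$ has no isotropic vectors of degree $1$ or~$2$, and $h\notin2M$. So $h$ maps $X_\C$ birationally onto a $K3$-octic. The lines on $X_\C$ are the roots of degree~$1$ that are non-negative on all effective roots of degree~$0$, see \cite[\S\S2.3, 2.4]{DR}. They include the classes of all lines on~$X$, contrary to Corollary~\ref{cor.C}.

If $X$ has finite height, it lifts to characteristic zero together with its whole Picard group \cite[Corollary~4.2]{LM}. Then $M$ does embed primitively into~$\mathbf L$. Hence, $X$ is supersingular.

Suppose that $p>3\cdot10^7$. We have $\rho=22$ and $\discr\NS(X)\cong(\Z/p)^{2\sigma}$ with $\sigma\ge1$, see \cite{MP,Artin}. Consider a sublattice with a basis consisting of $h$ and at most $20$ lines. By Hadamard's inequality in $h^\perp$, the absolute value of its determinant is at most
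\[
8\cdot(17/8)^{20}<3\cdot10^7.
\]
So the determinant is prime to~$p$. The form on $\NS(X)/p$ has rank $22-2\sigma\le20$. It follows that $\rank M\le20$ and that $\det M$ is prime to~$p$.

By Nikulin's criterion \cite[Theorem~1.12.2]{Nikulin}, an even hyperbolic lattice $M$ of rank at most~$20$ embeds primitively into $\mathbf L$ provided that $M\otimes\Z_\ell$ embeds primitively into $\mathbf L\otimes\Z_\ell$ for each prime $\ell$ dividing $\det M$. For $\ell\ne p$, the lattices $\NS(X)\otimes\Z_\ell$ and $\mathbf L\otimes\Z_\ell$ are isomorphic: both are even and unimodular of rank~$22$, with determinant $-1$ modulo squares. Thus, $M$ embeds primitively into~$\mathbf L$, a contradiction.\qed

\end{document}
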